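# On Computing Minimum DFA of Bounded Co-lex Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** A DFA of co-lex width $p$ can be compressed and then searched in time about $p^2$ per pattern character. Width one is the Wheeler case, where the smallest automaton for a language can be built in near-linear output-sensitive time. Width one is not always attainable, however, and attaining it can cost an exponential blow-up. For larger widths, no algorithm with an approximation guarantee on the size was known.

We determine the approximability of this problem. Given a minimum DFA and a feasible width $p$, our algorithm returns an equivalent DFA of width at most $p$. Simultaneously for all $h\le p$, its expected size is at most $p/(p-h+1)$ times that of the smallest DFA of width at most $h$, and the expected running time is near-linear in this bound. In particular, doubling the width gives a 2-approximation of the size. Under the Unique Games Conjecture, the ratio is optimal for every $p$ and $h$. The problem is APX-hard for every $p\ge2$, even over three letters. The ratio is the Sleator–Tarjan bound for paging, and we show that the least-recently-used rule defines a canonical DFA for each feasible width.

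## 1 Introduction

Labeled graphs are unlikely to admit indexes as efficient as those for strings [13]. *Wheeler automata* [14] are an exception: their states can be totally sorted by the co-lexicographic (co-lex) order of the strings reaching them. Cotumaccio et al. [9] extended this idea to all automata by allowing a partial order. If that order has width $p$ and the alphabet has size $\sigma$, a DFA can be stored in $\log(p\sigma)+O(1)$ bits per transition, and pattern matching takes $O(p^2\log\log(p\sigma))$ time per character. The width thus governs the query time, and the size of the automaton governs the space.

These two parameters conflict. Lowering the width can increase the size exponentially [1], and large blow-ups occur on real data. In the experiments of Becker, Cenzato, Prezza, and Puttini [6], the minimum Wheeler DFA exceeded $2.2\cdot10^9$ states on five of 23 chromosome graphs, each with fewer than $2\cdot10^8$ nodes. Many regular languages have no Wheeler automaton at all. One would therefore like to choose the width freely.

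Let $|\mathcal A|$ denote the *size* of a DFA $\mathcal A$, that is, its number of states plus its number of transitions.

**Problem 1.** Given the minimum DFA $\mathcal D$ of a regular language $\mathcal L$ and an integer $p$, find a smallest DFA of width at most $p$ for $\mathcal L$.

We write $\mathrm{OPT}_p$ for the size of this DFA, and set $\mathrm{OPT}_p=\infty$ if there is none.

**State of the Art.** The Wheeler case was solved by Alanko et al. [1] for acyclic inputs and by D'Agostino et al. [10] in general. Becker et al. [6] reduced the time to $O(m_w\log m_w)$, where $m_w$ counts the output's transitions.

For $p\ge2$, feasibility can be tested in $O(|\mathcal D|^{p+1})$ time [5]. The Hasse automaton of [9] has minimum width, but no approximation guarantee on its size. The Myhill–Nerode theorem of [9] gives a minimum automaton only once the prefixes of $\mathcal L$ have been assigned to $p$ chains. The work closest to ours is Tonetto's [21], which compresses a trie by partitioning its co-lex sorted nodes into $p$ subsequences so as to merge many equivalent nodes. We know of no earlier approximation guarantee for Problem 1 with $p\ge 2$.

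**Our Contributions and Techniques.** For $1\le h\le p$, let
$$\rho(p,h)=\frac{p}{p-h+1}.$$

**Theorem 1.** *Suppose $\mathrm{OPT}_p<\infty$, and let $M=\min_{1\le h\le p}\rho(p,h)\,\mathrm{OPT}_h$. A DFA for $\mathcal L$ of width at most $p$ and expected size at most $M$ can be computed in $O(M\log^2M)$ expected time. Size at most $M$ can also be achieved deterministically, in time polynomial in $M$.*

For $p=1$ the output is optimal, and for every $p$ it is a $p$-approximation. Allowing width $\lceil(1+\eta)h\rceil$ gives size at most $(1+1/\eta)\mathrm{OPT}_h$, for any $\eta>0$. The algorithm uses $p$ only to decide when to stop, so one run also provides automata with these guarantees for all larger widths.

The ratio cannot be improved for any pair $(p,h)$.

**Theorem 2.** *Fix $2\le h\le p$ and $\eta>0$, and assume the Unique Games Conjecture. Given a finite language as a list of words, and a number $K$, it is NP-hard to distinguish $\mathrm{OPT}_h\le K$ from $\mathrm{OPT}_p>(\rho(p,h)-\eta)K$.*

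A trie has width one, so all optima in Theorem 2 are polynomially bounded. The theorem therefore applies to output-sensitive algorithms too. Its proof uses a large alphabet. For fixed alphabets we leave the best ratio open, but prove the following.

**Theorem 3.** *For every $p\ge2$ there is $\eta>0$ such that approximating $\mathrm{OPT}_p$ within $1+\eta$ is NP-hard, even for a list of words over three letters. The same holds if only states are counted.*

Finally, we describe the trade-off directly in terms of the language. Sort the prefixes of $\mathcal L$ co-lexicographically, and read each one as a request for a page, namely its Myhill–Nerode class. Let $F_h$ be the minimum number of page faults with a cache of size $h$. (Section 6 gives a definition that also covers infinite languages.) Let $N_p$ be the least number of states of a DFA of width at most $p$ for $\mathcal L$.

**Theorem 4.** *For all $h\le p$ we have $F_p\le N_p\le\rho(p,h)F_h$. The upper bound is witnessed by a canonical automaton that depends only on $\mathcal L$ and $p$.*

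**Intuitive Description of the Results.** Each state occupies a co-lex interval, and the width is the largest number of intervals sharing a point [15]. Starting from $\mathcal D$, we repeatedly split a state at a point where too many intervals meet. To preserve determinism, we may first have to split some predecessors of that state, then their predecessors, and so on.

Suppose $p+1$ intervals meet at the left endpoint of one of them. An optimal automaton of width $h$ must split at least $p-h+1$ of the other $p$ states there, and it must also make all the splits that these force. A random choice is therefore right with probability at least $1/\rho(p,h)$.

A wrong choice could be very expensive, so each attempt receives a random budget. An attempt of cost $c$ completes with probability $1/c$ and is otherwise undone. Every attempt then adds at most one unit of size in expectation, and every right attempt adds exactly one unit that the optimum also pays for. The same budget keeps the expected time of an attempt polylogarithmic.

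Several ingredients are classical. The ratio and the phase argument of Section 6 are due to Sleator and Tarjan [20]. Choosing with probability inversely proportional to cost is the idea of Pitt's vertex cover algorithm and of the Harmonic caching algorithm [19]. Our deterministic variant uses the method of Bar-Yehuda and Even [3]. Koufogiannakis and Young [16] unify these approaches. Randomly truncated searches appear in [8], and our elementary operation is the in-splitting of symbolic dynamics [17].

## 2 Preliminaries

The alphabet $\Sigma$ is totally ordered. The co-lex order $\prec$ compares finite or left-infinite strings from right to left, with a proper suffix coming first. The empty string is $\epsilon$. Languages are nonempty, and $\mathrm{Pref}(\mathcal L)$ is the set of prefixes of words of $\mathcal L$. We work on a word RAM that can draw uniform random integers from a given range.

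All DFA have partial transition functions and are trimmed: every state is reachable and can reach a final state. We write $I_{\mathcal A}(u)$, or $I(u)$, for the set of strings reaching state $u$. Put $u<v$ if every string of $I(u)$ precedes every string of $I(v)$. The *width* of a DFA is the size of a largest antichain of this order. It equals the co-lex width of [9].

**Refinements.** A DFA $\mathcal A$ for $\mathcal L$ *refines* $\mathcal D=(Q,\Sigma,\delta,q_0,F)$ if each $I_{\mathcal A}(u)$ is contained in some $I_{\mathcal D}(q)$. We call $q$ the *color* $\mathrm{col}(u)$ of $u$. A state has the same outgoing labels as its color. Hence
$$|\mathcal A|=\sum_u w(\mathrm{col}(u)),\qquad\text{where } w(q)=1+\mathrm{outdeg}(q).$$

Every DFA for $\mathcal L$ refines the minimum DFA. Sections 3 and 4 hold for any $\mathcal D$, provided $\mathrm{OPT}_h$ is taken over its refinements. This covers the convention of [6], where all strings reaching a state must end in the same letter: start from the DFA that records the Myhill–Nerode class together with the last letter.

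**Positions and spans.** We use the interval representation of [15], with signs added to resolve ties. A *position* is a symbol $x^-$ or $x^+$, where $x$ is a finite or left-infinite string. Positions are ordered first by $x$ and then by sign, with $x^-<x^+$. A finite string $\alpha$ is placed between $\alpha^-$ and $\alpha^+$. We set $x^\pm a=(xa)^\pm$. Appending a fixed letter preserves the order.

Let $I\subseteq\Sigma^*$ be nonempty. Its infimum is built from $\epsilon$ by repeatedly prepending the least letter that gives a suffix of a member of $I$, stopping when a member is reached. For the supremum, prepend the greatest such letter, stopping when there is none. Each of the two is therefore finite exactly when it belongs to $I$. Define
$$\ell(I)=\begin{cases}(\inf I)^-&\text{if }\inf I\in I,\\(\inf I)^+&\text{otherwise,}\end{cases}\qquad r(I)=\begin{cases}(\sup I)^+&\text{if }\sup I\in I,\\(\sup I)^-&\text{otherwise.}\end{cases}$$
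The definitions give, for every position $z$,
$$\ell(I)<z\iff I\text{ has a string below }z,\qquad z<r(I)\iff I\text{ has a string above }z.\tag{1}$$
They also give $\ell(Ia)=\ell(I)a$ and $\ell(I\cup J)=\min(\ell(I),\ell(J))$, and likewise for $r$ with the maximum.

The *span* of $I$ is the interval of positions $[\ell(I),r(I))$. We say that $I$ *straddles* $z$ if it has strings on both sides of $z$, that is, if $\ell(I)<z<r(I)$.

These terms apply to a state $u$ through $I(u)$, and to a transition $(u,a,v)$ through the set $I(u)a$ that it *carries*. If this transition straddles $z$, then $z=ya$ for a position $y$ straddled by $u$. The set $I(v)$ is the union of the sets carried into $v$, together with $\epsilon$ if $v$ is initial. Consequently,
$$\text{every endpoint of a state is }\epsilon^\pm\text{, or an endpoint of a state followed by a letter.}\tag{2}$$

**Lemma 5.** *The width of a DFA is the largest number of state spans that contain a common position. This number is attained at the left endpoint of a state.*

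*Proof.* By (1), all strings of $I$ lie between $\ell(I)$ and $r(I)$. So $r(u)\le\ell(v)$ implies $u<v$. If instead $\ell(v)<r(u)$, some $\alpha\in I(u)$ lies above $\ell(v)$. Then $\ell(v)<\alpha^+$, so some $\beta\in I(v)$ satisfies $\beta\preceq\alpha$, and $u<v$ fails.

Antichains are thus the families of states with pairwise intersecting spans. All spans of such a family contain its largest left endpoint. ∎

## 3 Formal Description of the Algorithm

Algorithm 1 maintains a refinement $\mathcal A$ of $\mathcal D$. We call an iteration of its main loop a *round*.

**Function `Divide`$(u,z)$.** This function requires that $u$ straddles $z$ and that no transition entering $u$ does. It replaces $u$ by two states $u^-$ and $u^+$, both inheriting the outgoing transitions, the color, and the finality of $u$. A transition entering $u$ is redirected to $u^-$ if its strings lie below $z$, and to $u^+$ otherwise. Both copies of a self-loop follow this rule for the original loop. If $u$ was initial, then $u^-$ becomes initial. The size grows by $w(\mathrm{col}(u))$.

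**Function `Split`$(q,z)$.** This function recursively removes the obstacles to dividing a state of color $q$ at $z$, and then divides it. The variable $c$ records the *charge* of the round, and $b$ is its budget. An abort leaves all active calls at once.

```
Algorithm 1

Function Split(q, z):
    if another call Split(q, z) is active then abort
    c := c + w(q)
    if c > b then abort
    while some transition (u', a, v) with col(v) = q straddles z do
        write z = ya
        Split(col(u'), y)
    Divide(u, z), where u is the state of color q straddling z

Function ReduceWidth(D, p):
    A := D
    while width(A) > p do
        z := a left endpoint of a state, lying in width(A) state spans
        if no state straddles z then return "infeasible"
        u := a uniformly random state straddling z
        draw an integer b with Pr[b >= t] = 1/t for all t >= 1
        c := 0
        Split(col(u), z); on abort, undo this round's divisions
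    return A
```

## 4 Analysis: Completeness, Size, and Runtime

This section proves Theorem 1. We begin with the invariants, whose proof is in Appendix A.

**Lemma 6 (Invariants).** *The following hold throughout the execution, for any budgets, including $b=\infty$.*

1. ***Refinement:*** *$\mathcal A$ refines $\mathcal D$. `Divide`$(u,z)$ partitions $I(u)$ into its strings below and above $z$, and leaves all other sets $I(v)$ unchanged.*
2. ***Disjointness:*** *States of the same color have disjoint spans.*
3. ***Straddling:*** *From the start of a call `Split`$(q,z)$ until its own division, some state of color $q$ straddles $z$. After that division, unless it is undone, none does.*
4. ***Charge:*** *A round starting with $|\mathcal A|=N$ ends with $c\le2N^2$. If it does not abort, it increases $|\mathcal A|$ by exactly $c$.*

Any returned automaton thus recognizes $\mathcal L$ and has width at most $p$.

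Fix $h\le p$ with $\mathrm{OPT}_h<\infty$, and write $\rho=\rho(p,h)$. Fix a refinement $\mathcal B$ of width at most $h$ and size $\mathrm{OPT}_h$. A color $q$ is *present* at $z$ if the span of some state of $\mathcal B$ of color $q$ contains $z$. Otherwise it is *absent* at $z$.

A *cut* of $q$ is a partition of $I_{\mathcal D}(q)$ into the strings below and above some position, with both parts nonempty. Its weight is $w(q)$. The cut is *safe* if it is induced by a position at which $q$ is absent. Every division realizes a cut. By Invariant 3, the divisions that are not undone realize distinct cuts.

**Lemma 7.**

(a) *At most $h$ colors are present at any position.*

(b) *If $\emptyset\ne J\subseteq I_{\mathcal D}(q)$, then $q$ is present at $\ell(J)$.*

(c) *If $\delta(q',a)=q$ and $q$ is absent at $ya$, then $q'$ is absent at $y$.*

(d) *The safe cuts have total weight at most $|\mathcal B|-|\mathcal D|$.*

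*Proof.* Part (a) follows from Lemma 5.

(b) Finitely many states of $\mathcal B$ of color $q$ cover $J$. One of them, $v$, satisfies $\ell(J\cap I_{\mathcal B}(v))=\ell(J)$. The span of this intersection contains $\ell(J)$, and so does the span of $v$.

(c) Suppose the span of a state $v$ of $\mathcal B$ of color $q'$ contains $y$. Then the span of $I_{\mathcal B}(v)a$ contains $ya$. So does the span of the $a$-successor of $v$, which has color $q$.

(d) Let $\mathcal B$ have $n_q$ states of color $q$. The lower part of a safe cut of $q$ is a nonempty proper union of their sets of strings. Lower parts are nested, so $q$ has at most $n_q-1$ safe cuts. Finally, $\sum_q w(q)(n_q-1)=|\mathcal B|-|\mathcal D|$. ∎

In a round at position $z$, call a state *good* if it straddles $z$ and its color is absent at $z$.

**Lemma 8.** *In every round, good states exist and form at least a $1/\rho$ fraction of the states straddling $z$. If $u$ is good and $b=\infty$, then `Split`$(\mathrm{col}(u),z)$ does not abort and realizes only safe cuts.*

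*Proof.* Let $d\ge p+1$ be the current width. The $d$ states whose spans contain $z$ have distinct colors by Invariant 2. By Lemma 7(a), at least $d-h$ of these colors are absent at $z$. By Lemma 7(b), the corresponding states do not have left endpoint $z$, so they are good. At most $d-1$ states straddle $z$, because $z$ is a left endpoint. The fraction of good states is therefore at least
$$\frac{d-h}{d-1}\ge\frac{p+1-h}{p}=\frac1\rho.$$

Let $u$ be good. By Lemma 7(c), $q$ is absent at $y$ in every call `Split`$(q,y)$ of the round. So all cuts realized are safe.

Suppose a pair $(q,y)$ occurs twice on the recursion stack. Then $y=y\gamma$ and $\delta(q,\gamma)=q$ for some nonempty string $\gamma$. The string underlying $y$ is therefore the left-infinite string $x=\cdots\gamma\gamma$. The left endpoint $z$ is then infinite too, so its sign is $+$, and $y=x^+$.

By Invariant 3, some $\beta\in I_{\mathcal D}(q)$ lies above $y$. The strings of $J=\beta\gamma^*\subseteq I_{\mathcal D}(q)$ all lie above $x$ and share arbitrarily long suffixes with it. Hence $\ell(J)=x^+=y$. By Lemma 7(b), $q$ is present at $y$, a contradiction. ∎

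Taking $h=p$ shows that the answer "infeasible" is never wrong. If $\mathrm{OPT}_p=\infty$, the algorithm may instead run forever. The test of [5] excludes this case in advance.

### Completeness and Size

**Lemma 9.** *Let $\tau$ be the number of rounds and $\mathcal A$ the output. Then*
$$\mathbb E|\mathcal A|-|\mathcal D|\ \le\ \mathbb E\tau\ \le\ \rho\,(|\mathcal B|-|\mathcal D|).$$

*Proof.* Let $X_i$ be the increase in size in round $i$. Let $Y_i$ be the weight of the safe cuts realized and kept in that round. Both are zero for $i>\tau$.

Condition on a history that reaches round $i$, and on the choice of $u$. If the round would abort even with $b=\infty$, then $X_i=0$. Otherwise let $c^*$ be its charge for $b=\infty$. Then $X_i=c^*$ with probability $1/c^*$, and $X_i=0$ otherwise, so $X_i$ has mean one. For good $u$, Lemma 8 puts us in the second case and gives $Y_i=X_i$. It follows that
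$$\mathbb EX_i\le\Pr[\tau\ge i]\le\rho\,\mathbb EY_i.$$
By Lemma 7(d), $\sum_iY_i\le|\mathcal B|-|\mathcal D|$ in every execution. Summing over $i$ proves the claim. ∎

The algorithm therefore terminates with probability one. Choosing the best $h$ gives $\mathbb E|\mathcal A|\le M$ and $\mathbb E\tau\le M$.

### Runtime

Consider a round starting at size $N$. All intermediate sizes are $O(N^2)$ by Invariant 4. The data structures described below achieve the following bounds.

- Choosing $z$ and $u$ takes $O(\log^2N)$ time.
- The recursion and its possible undoing take $O(\log N)$ time per unit of charge within the budget.
- Every division that is kept takes a further $O(\log^2N)$ amortized time.

The charge within the budget is at most $\min(b,2N^2)$, whose mean is $\sum_{t\le2N^2}1/t=O(\log N)$. The expected number of divisions kept is at most one. A round thus takes $O(\log^2N)$ expected time.

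Let $S_i$ be the size before round $i$, held constant after termination. Then $\mathbb ES_i\le M+i$, and Jensen's inequality gives $\mathbb E\log^4S_i=O(\log^4(M+i))$. The proof of Lemma 9 also bounds the expected number of remaining rounds by $M$, after any history. Repeated use of Markov's inequality yields $\Pr[\tau>2j\lceil M\rceil]\le2^{-j}$. By Cauchy–Schwarz, the expected time of all rounds is at most a constant times
$$\sum_{i\ge1}\sqrt{\Pr[\tau\ge i]}\,\sqrt{\mathbb E\log^4S_i}=O(M\log^2M).$$
Initialization takes $O(|\mathcal D|\log^2|\mathcal D|)$ time. Writing the output takes $O(|\mathcal A|\log|\mathcal A|)$ time, which is covered by the amounts already charged for creating its states and transitions.

### Implementing the Dynamic Data Structures

**Comparing positions.** Let $Z$ be the set of strings underlying endpoints of states. By (2), $Z$ is closed under deleting the last letter. Each nonempty member is stored as its last letter and a pointer to the remaining string. We keep $Z$ sorted in a balanced tree and in an order-maintenance list [11].

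An endpoint of a state or transition is $\epsilon^\pm$ or $(xa)^\pm$ with $x\in Z$. Two endpoints are compared in constant time by letter, then by $x$, then by sign. A division keeps all old state endpoints and adds at most two of this form, each inserted in $O(\log N)$ time.

**Initialization.** We use the following result of [4], which builds on [15]. Suppose no transition enters the initial state of a DFA of size $N$, and all transitions entering any one state have the same label. Then the infima and suprema of its states can be jointly ranked in $O(N\log N)$ time.

To meet this assumption, take a new letter $\#$. Replace each transition $(q',a,q)$ of $\mathcal D$ by the path $q'\xrightarrow{a}(q,a)\xrightarrow{\#}q$, and add a new initial state with a $\#$-transition to $q_0$. The size stays linear. The strings reaching $q$ are transformed by $a_1\cdots a_k\mapsto\#a_1\#\cdots a_k\#$, which preserves order, infima, and suprema. Given the ranks, one scan of the transitions finds the pointers of $Z$.

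**Dividing states.** For each color $q$, one balanced tree stores the spans of its states. A second tree stores the spans of all transitions entering these states, with their sources and labels. For $q_0$ it also stores the span of $\{\epsilon\}$. This second tree is sorted by left endpoint and records the largest right endpoint in each subtree.

To serve `Split`$(q,z)$, we search the second tree for the largest right endpoint among the spans starting below $z$. If it exceeds $z$, we have found a straddling transition. Otherwise it equals $r(u^-)$, and the least left endpoint that is at least $z$ equals $\ell(u^+)$.

A division replaces one state span by two and, for each outgoing label, one transition span by two. This takes $O(w(q)\log N)$ time and is undone by the inverse updates. Targets are not stored. The target of a transition is the state of the appropriate color whose span contains that of the transition, and we look it up at the end. Active calls are kept in a search tree.

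**Choosing $z$, $u$, and $b$.** We store $+1$ at each left endpoint and $-1$ at each right endpoint of a state, adding values at equal positions. A balanced tree with maximum prefix sums then gives the width. The leftmost maximizer is a valid $z$.

The states straddling $z$ correspond to the points $(\ell(u),r(u))$ in a quadrant. A dynamic range tree [22] has amortized update time $O(\log^2N)$ and decomposes a quadrant into $O(\log^2N)$ subtrees of known sizes. This permits uniform sampling. These two structures are updated only after a round completes.

The budget is drawn lazily: when the charge rises from $c$ to $c'$, the round survives with probability $\max(c,1)/c'$.

### A Deterministic Variant

Every cut has a credit, initially zero, that persists across rounds. A cut is identified by its color and the right endpoint of its lower part.

In each round, choose $z$ as before. For each state straddling $z$, follow `Split` with $b=\infty$ until it aborts or is about to make its first division. In the latter case the state *nominates* the cut of that division. All nominating states now pay into their nominated cuts at the same rate, until the credit of some nominated cut equals its weight. We perform the division for one such cut and end the round.

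The total increase in size is at most the total credit. By Lemma 8, at least a $1/\rho$ fraction of all credit goes to safe cuts. By Lemma 7(d), these hold at most $|\mathcal B|-|\mathcal D|$ in total. So the size never exceeds $M$, and there are at most $M$ rounds. Each round multiplies the common denominator of the credits by an integer at most $|\mathcal D|$, so the credits have polynomially many bits. By Invariant 4, each round takes polynomial time. This completes the proof of Theorem 1. ∎

The size analysis works for any positive integer weights on the colors. With $w\equiv1$, it gives the same ratios for the number of states.

## 5 Lower Bounds

### Optimality of the Ratio

We reduce from the following form of hypergraph vertex cover.

**Theorem 10 (Bansal and Khot [2]).** *Assume the Unique Games Conjecture, and fix $p\ge2$ and $\theta>0$. Given a $p$-uniform hypergraph on $\nu$ vertices, it is NP-hard to distinguish the following cases.*

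- *Yes: there are disjoint vertex sets $V_1,\dots,V_p$, each of size at least $(1-\theta)\nu/p$, such that every edge has at most one vertex in each $V_i$.*
- *No: every vertex cover has at least $(1-\theta)\nu$ vertices.*

Let the vertices be $1,\dots,\nu$, and write each of the $\mu\ge1$ edges as a tuple $e=(e_1,\dots,e_p)$. Put $W=\nu\mu p^2$. The alphabet consists of:

- letters $a_0\prec\dots\prec a_\nu$;
- letters $b_{e,i}$ for $1\le i\le p$, placed so that $a_{e_i-1}\prec b_{e,i}\prec a_{e_i}$;
- *terminal* letters $c_1,\dots,c_W$ and $d_{e,0},\dots,d_{e,p}$, larger than all other letters.

Let $\gamma_e=b_{e,1}\cdots b_{e,p}$. The language consists of the words
$$a_t\,c_j,\qquad \gamma_e\,d_{e,0},\qquad a_t\,b_{e,i+1}\cdots b_{e,p}\,d_{e,i},$$
for all edges $e$ and all $0\le t\le\nu$, $1\le j\le W$, and $1\le i\le p$.

A vertex $v$ stands for the boundary between $a_{v-1}$ and $a_v$. A vertex set $S$ thus divides $a_0,\dots,a_\nu$ into $|S|+1$ *blocks* of consecutive letters.

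**Lemma 11.** *If a DFA $\mathcal A$ for this language has width at most $p$, then some vertex cover $S$ satisfies $|\mathcal A|\ge(|S|+1)W$.*

*Proof.* Put $v$ in $S$ if no state is reached by both an $a_s$ with $s<v$ and an $a_t$ with $t\ge v$. Letters of different blocks reach different states, and each of these states has transitions labeled $c_1,\dots,c_W$. This gives the inequality.

Suppose an edge $e$ avoids $S$. For each $i$ there are $s<e_i\le t$ such that $a_s$ and $a_t$ reach the same state. The two outer strings in
$$a_s\,b_{e,i+1}\cdots b_{e,p}\ \prec\ \gamma_e\ \prec\ a_t\,b_{e,i+1}\cdots b_{e,p}$$
then reach a common state $u_i$. Let $u_0$ be the state reached by $\gamma_e$. Among the letters $d_{e,0},\dots,d_{e,p}$, only $d_{e,i}$ leaves $u_i$. So $u_0,\dots,u_p$ are distinct. All their spans contain $\gamma_e^-$, which contradicts Lemma 5. ∎

**Lemma 12.** *If every edge has at most $h-1$ vertices outside $S$, then $\mathrm{OPT}_h\le(|S|+O(1))W$.*

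*Proof.* Take the trie of the language and merge all leaves into one sink. Merge $a_sx$ with $a_tx$ whenever $a_s$ and $a_t$ lie in the same block. The result is a DFA of size $(|S|+1)W+O(\nu\mu p^2)$.

The sink is larger than every other state. Each remaining state has one of two forms. It is either a *block state*, reached by the strings $Bx$ for a block $B$, or a *path state*, reached by a single prefix $x$ of some $\gamma_e$. In both cases $x$ is a factor of some $\gamma_e$. We call it the *tail* of the state.

Two states are comparable if neither tail is a suffix of the other, if the tails are equal, or if the shorter tail belongs to a path state. So in an incomparable pair, one state is a block state $Bx$, and the other has a tail ending in $b_{e,i}x$ for some $e$ and $i$. Moreover, $b_{e,i}$ must lie between two letters of $B$, which means $e_i\notin S$.

Now take an antichain, and consider its longest tail, a factor of some $\gamma_e$. The other tails are proper suffixes of it, of distinct lengths. Each determines a different $i$ with $e_i\notin S$. The antichain therefore has at most $1+(h-1)=h$ members. ∎

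*Proof of Theorem 2.* Write $\rho=\rho(p,h)$. By taking disjoint copies of the hypergraph, we may assume that $\nu$ is large. Put $K=(1/\rho+2\theta)\nu W$.

In the Yes case, let $S$ be the complement of $V_1\cup\dots\cup V_{h-1}$. Then $|S|\le(1/\rho+\theta)\nu$, and Lemma 12 gives $\mathrm{OPT}_h\le K$. In the No case, Lemma 11 gives $\mathrm{OPT}_p\ge(1-\theta)\nu W$. For small $\theta$, this exceeds $(\rho-\eta)K$. ∎

For $h=p$, the two lemmas show that $\mathrm{OPT}_p/W$ equals the vertex cover number up to an additive constant. Unconditional hardness results thus transfer as well. These include the factor $p-1-\eta$ for $p\ge3$ [12], and the factor $2-\eta$ for $p=2$ announced in [18].

### Fixed Alphabets

*Proof of Theorem 3.* Approximating the maximum cut value $\kappa$ of a cubic graph within some constant factor is NP-hard [7]. Let the graph have $\nu$ vertices, so that $\kappa\ge3\nu/4$.

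**Sequences.** Form a sequence $R$ by concatenating, over all vertices $v$, the pattern
$$X_v\ \circ\circ\circ\circ\circ\ Y_v\ \bullet\ X_v\ \circ\circ\circ\circ\circ\ Y_v.$$
Each $\circ$ or $\bullet$ stands for a fresh symbol. Insert the same *padding* $k_1\cdots k_{p-2}$ between any two consecutive entries and at both ends.

For each of the $3\nu$ ordered pairs $e=(u,v)$ of adjacent vertices, derive a sequence $R_e$ from $R$. Keep the padding, the two $X_u$ with the five $\circ$ between them, and the two $Y_v$ with the five $\circ$ between them. Entries retain their indices from $R$. Rename the ten symbols $\circ$ so that, apart from padding, $R_e$ reads
$$P\ f\ \bullet\ f\ g\ \bullet\ P\quad P'\ \bullet\ g\ f'\ \bullet\ f'\ P',\qquad\text{where }\{P,P'\}=\{X_u,Y_v\}.$$
Again each $\bullet$ is a fresh symbol. Whether entry $i$ is kept, and its new name $R_e[i]$, depend only on $R[i]$.

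A *link* joins two consecutive occurrences of a symbol. Every $\bullet$ lies inside $p$ links: two ordinary ones, and $p-2$ padding links that contain no other $\bullet$.

**The language.** Let $\langle\cdot\rangle$ be binary codes of a common logarithmic length for indices, symbols, pairs, and a marker $*$. The codes of indices are chosen increasing in co-lex order. For a parameter $W$, take all words
$$\langle i\rangle\,\#\,0^{3W}\langle *\rangle\langle R[i]\rangle\qquad\text{and}\qquad\langle i\rangle\,\#\,0^{3W}\langle e\rangle\,0^W\langle e\rangle\langle R_e[i]\rangle,$$
the latter for the indices $i$ kept in $R_e$.

For fixed $y$, the prefixes $\langle i\rangle\#y$ form a *layer*. Layers are disjoint co-lex intervals of $\mathrm{Pref}(\mathcal L)$, each sorted by $i$. We count states in two kinds of layers:

- the *root layers* $y=0^j$, for $1\le j\le3W$, which we read as copies of $R$;
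- the *$e$-layers* $y=0^{3W}\langle e\rangle0^j$, for $1\le j\le W$, which we read as copies of $R_e$.

The shortest accepted continuation of a string in these layers determines both its layer and its symbol. Strings that differ in either reach different states.

**Lower bound.** Fix a DFA of width at most $p$. A link is *broken* in a layer if the occurrences of its symbol up to its left end share no state with those from its right end onward. A counted layer has at least as many states as it has distinct symbols plus broken links. By Lemma 5, one of the $p$ links around each $\bullet$ is broken.

Let $C$ be the set of symbols $X_v,Y_v$ whose links are broken in the last root layer. By determinism, the links of $C$ are broken in all root layers, and the other $X$- and $Y$-links are unbroken in all $e$-layers. Let $t$ count the vertices with both symbols in $C$. Every root layer then has at least $\nu+t$ broken links.

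An $e$-layer needs at least two broken links to cover its four symbols $\bullet$. It needs at least three unless $P,P'\in C$. Put $U=\{u:X_u\in C\}$. Among the pairs $(u,v)$ with $X_u,Y_v\in C$, at most $\kappa$ have $v\notin U$, and at most $3t$ have $v\in U$. The total number of broken links is therefore at least
$$3W(\nu+t)+W(9\nu-\kappa-3t)=W(12\nu-\kappa).$$

Let $\Lambda=12\nu+3s(R)+\sum_e s(R_e)$, where $s$ counts distinct symbols. Then $\Lambda=O(p\nu)$. The DFA has at least $W(\Lambda-\kappa)$ states in the counted layers, each with an outgoing transition.

**Upper bound.** Let $U$ be one side of a maximum cut. In $R$, break the link of $X_v$ if $v\in U$, and that of $Y_v$ otherwise. In $R_{(u,v)}$, break the links of $P,P'$ if $u\in U$ and $v\notin U$, and those of $f,g,f'$ otherwise.

In each layer, merge the entries joined by unbroken links. Use the links of $R_e$ if $y$ starts with $0^{3W}\langle e\rangle$, and those of $R$ otherwise. Prefixes without $\#$ remain single states. Merged strings have the same continuations, and entries merged in $R$ remain merged in any $R_e$ that keeps them. So we obtain a DFA for the language.

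In every layer the unbroken ordinary links are disjoint. A position lies in at most one of them, in at most one singleton span, and in at most $p-2$ padding spans. The width is therefore at most $p$.

This DFA has $W(\Lambda-\kappa)+\nu^{O(1)}$ states and size $2W(\Lambda-\kappa)+\nu^{O(1)}$, with error terms independent of $W$. Choose $W$ to be a polynomial exceeding these terms. A $(1+\eta)$-approximation of either optimum then determines $\kappa$ up to an additive error $O(\eta p\nu+1)$. Since $\kappa\ge3\nu/4$, this is NP-hard for small $\eta$. ∎

## 6 A Canonical Automaton From Paging

Formally, $F_h$ is the least number of parts in a partition of $\mathrm{Pref}(\mathcal L)$ such that every part lies in one Myhill–Nerode class and no position lies in more than $h$ spans. It is $\infty$ if no finite partition qualifies. For finite $\mathcal L$ this is the offline paging optimum: a part consists of the requests served during one stay of a page in the cache.

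Call a co-lex interval of $\mathrm{Pref}(\mathcal L)$ *light* if it meets at most $p$ Myhill–Nerode classes. Write $\alpha\approx\beta$ if $\alpha$ and $\beta$ are Myhill–Nerode equivalent and the closed interval between them is light. Let $\sim_p$ be the transitive closure of $\approx$. For finite $\mathcal L$, its classes are the stays of pages in a least-recently-used cache of size $p$.

*Proof of Theorem 4.* The states of a DFA give a partition as above, so $F_p\le N_p$. Assume $F_h<\infty$. We show that the classes of $\sim_p$ are the states of the required automaton.

**Right-invariance.** Let $\alpha\approx\beta$ and $\alpha a\in\mathrm{Pref}(\mathcal L)$. Then $\beta a$ is an equivalent prefix. Every prefix between $\alpha a$ and $\beta a$ has the form $\gamma a$ with $\gamma$ between $\alpha$ and $\beta$. The Myhill–Nerode class of $\gamma$ determines that of $\gamma a$. Hence $\alpha a\approx\beta a$, and $\sim_p$ defines a deterministic automaton for $\mathcal L$.

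**Number of states.** Take $\gamma_1\prec\dots\prec\gamma_t$ from distinct classes of $\sim_p$. No interval $[\gamma_i,\gamma_{i+p}]$ is light, since otherwise two of its $p+1$ representatives would be related by $\approx$. It therefore meets at least $p+1$ parts of a partition attaining $F_h$. At most $h$ of these parts have a string $\preceq\gamma_i$, because the span of each such part contains $\gamma_i^-$. So at least $p+1-h$ parts have a string $\preceq\gamma_{i+p}$ but none $\preceq\gamma_i$.

Write $t=s+kp$ with $1\le s\le p$. By the same pigeonhole argument, $[\gamma_1,\gamma_s]$ meets at least $s$ parts. Adding the new parts for $i=s,s+p,\dots,t-p$ gives
$$F_h\ge s+k(p+1-h)\ge t/\rho(p,h).$$
Thus $\sim_p$ has at most $\rho(p,h)F_h$ classes.

**Width.** Suppose $C_0,\dots,C_p$ are pairwise incomparable classes. Choose finite subsets that witness all these incomparabilities, and let $\gamma$ be the largest of their minima. Every $C_i$ has a string $\preceq\gamma$ and a string $\succeq\gamma$. Along a chain of $\approx$-steps between them, we find $\alpha_i\approx\beta_i$ in $C_i$ with $\alpha_i\preceq\gamma\preceq\beta_i$.

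Let $\alpha_j$ be the least of the $\alpha_i$. The light interval $[\alpha_j,\beta_j]$ contains all $p+1$ strings $\alpha_i$. Two of them are therefore related by $\approx$, a contradiction. ∎

## A Proof of Lemma 6

We prove Invariants 1–3 together, by induction on the steps of the execution.

**Initialization.** They hold for $\mathcal A=\mathcal D$, where each color has one state and no call is active. Undoing a round restores an earlier automaton with no active calls.

**Maintenance of Invariants 1 and 2.** Suppose `Split`$(q,z)$ reaches its division. By Invariants 2 and 3, exactly one state $u$ of color $q$ straddles $z$. The loop has ended, so no transition entering $u$ straddles $z$. The division is therefore well defined.

Identifying $u^-$ with $u^+$ gives back the old automaton, and both copies have the outgoing labels and finality of $u$. The same strings thus have runs in both automata, and the runs agree up to this identification. The language and the sets $I(v)$ for $v\ne u$ are unchanged.

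A nonempty string of $I(u)$ enters $u$ through a transition that carries it. Every copy of that transition is redirected according to the side of $z$ on which the string lies. If $\epsilon\in I(u)$, then $\epsilon$ lies below $z$, since it is the least string. So $I(u^-)$ and $I(u^+)$ are the parts of $I(u)$ below and above $z$. Both are nonempty, and their spans are disjoint subsets of the span of $u$.

**Maintenance of Invariant 3.** The claim holds when a call begins. For the outermost call, it follows from the choice of $u$. For a nested call, a transition $(u',a,v)$ straddles $ya$, so $u'$ straddles $y$.

Suppose `Split`$(q,ya)$ is waiting for its child `Split`$(q',y)$, and that this child or a deeper call executes `Divide`$(v,x)$. Just before the division, some state $u'$ of color $q'$ straddles $y$. The set $J=I(u')a$ then straddles $ya$ and is carried into a state of color $q$. If that state is not $v$, its set of strings is unchanged. If it is $v$, then $J$ lies on one side of $x$, since no transition entering $v$ straddles $x$. In both cases $J$ remains inside a single state of color $q$, which straddles $ya$.

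After the call's own division, neither half straddles its position. By Invariant 2, no other state of that color does. Later divisions only shrink sets.

**Invariant 4.** Every completed call performs one division, which adds exactly the amount $w(q)$ that the call charged. By Invariant 3, a completed call is not repeated in the same round. Repeating an active call aborts before charging. So each pair $(q,y)$ is charged at most once.

Every position $y$ in the round is obtained from $z$ by deleting final letters. By (2), its underlying string also underlies an endpoint of the automaton at the start of the round. All these positions have the same sign, so there are at most $2N$ of them. The round therefore ends, with
$$c\le2N\sum_qw(q)=2N|\mathcal D|\le2N^2.\qquad∎$$
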